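\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\vp}{\varepsilon}
\newcommand{\dom}{\mathcal{D}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rk}{Remark}
\newtheorem*{rks}{Remarks}

\begin{document}
\title{\bf The clamped plate and the Brownian snake}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it We connect the Dirichlet problem for the bilaplacian with an iterated
Brownian motion whose outer path is renewed each time its clock retreats,
namely the head of the Brownian snake. In every open subset of $\R^n$, the
square root of the clamped bilaplacian is comparable to a Markov generator
defined by the exits of this process. The constants are absolute and the upper
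one is $1$. This determines all the eigenvalues of the plate up to a universal
factor. We also solve the clamped problem exactly, by a series of expected
occupation integrals.}
\end{abstract}

\section{Introduction}\label{sec1}

Iterated Brownian motion (IBM) is a Brownian motion whose clock is itself
Brownian. In the version of Burdzy (1993) it is $X(Y_s)$, where $X$ is
two-sided Brownian motion in $\R^n$ and $Y$ is an independent linear Brownian
motion. Allouba and Zheng (2001) use $X(|Y_s|)$ instead. In both versions time
scales as the fourth power of distance, and the one-dimensional distributions
solve a Cauchy problem involving $\Delta^2$.

These facts led Ba\~nuelos and DeBlassie (2006) to ask for a connection between
probability and the \emph{Dirichlet} problem for $\Delta^2$, and above all for
one that would give information on eigenvalues and eigenfunctions. Their study
of the exit distribution of IBM from cones was meant as a first step. The
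purpose of this article is to give such a connection, valid in all open sets.

IBM itself cannot provide it in this generality. A plate clamped at the points
of $\mathbb Z^2$ has a positive fundamental frequency, yet IBM never leaves
$\R^2\setminus\mathbb Z^2$, because its range lies on two Brownian paths. The
remedy is to erase the outer path when the clock retreats, and to grow a new one
when the clock advances.

Formally, let $\zeta$ be reflecting Brownian motion. For each $s$, let
$W_s\colon[0,\zeta_s]\to\R^n$ be a path starting at $x$. Given $\zeta$ and the
past, for $s<s'$ the path $W_{s'}$ agrees with $W_s$ up to time
$\min_{[s,s']}\zeta$ and then continues as an independent standard Brownian
motion. This is the Brownian snake of Le Gall (1993). Its head is
\[
Z_s=W_s(\zeta_s).
\]
We write $P_x$ and $E_x$ when $\zeta_0=0$. We write $Q^t_x$ when $\zeta_0=t$ and
$W_0$ is a Brownian path of duration $t$ started at $x$. Under $P_x$, the process
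$Z$ has the same scaling and the same one-dimensional distributions as IBM.

Throughout, $\Omega$ is an arbitrary nonempty open subset of $\R^n$, $n\ge1$.
Set
\[
T=\inf\{s\ge0\colon Z_s\notin\Omega\},\qquad S=\inf\{s\ge0\colon\zeta_s=0\}.
\]
Functions are real valued and $\|\cdot\|$ is the $L^2$ norm. The space
$H^2_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the norm
$\|u\|+\|\Delta u\|$. The \emph{clamped bilaplacian} $A$ is the self-adjoint
operator of the form $\|\Delta u\|^2$ on $H^2_0(\Omega)$. Its min-max values are
denoted by $\Gamma_1\le\Gamma_2\le\cdots$. When $\Omega$ is bounded, they are the
eigenvalues of the plate.

Let $v$ be the largest nonnegative solution of
\begin{equation}\label{eq1.1}
\Delta v=v^2\quad\text{in }\Omega.
\end{equation}
Then $v(x)/4$ is the rate at which excursions of the snake from $x$ leave
$\Omega$ (Dynkin (1991), Le Gall (1999)). Let
\[
H=-\Delta+v
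\]
be the self-adjoint operator of the form
\[
q(u)=\int_\Omega\big(|\nabla u|^2+vu^2\big)\,dx,\qquad
u\in H^1_0(\Omega)\cap L^2(v\,dx),
\]
and let $\mu_1\le\mu_2\le\cdots$ be its min-max values. The operator $-H/2$
generates Brownian motion killed when a branch of the snake growing from it
leaves $\Omega$. More precisely, we show in Lemma \ref{lem4.1} that for $f\ge0$,
\begin{align}
\label{eq1.2}
Q^t_x[f(Z_0);\,T>S]&=e^{-tH/2}f(x),\\
\label{eq1.3}
E_x\int_0^Tf(Z_s)\,ds&=\frac{8}{v(x)}\,H^{-1}f(x)\qquad\text{if }v(x)>0.
\end{align}
Our main result says that $H$ is a square root of the clamped bilaplacian, up
to absolute constants.

\begin{thm}\label{thm1.1}
Let $\Omega\subseteq\R^n$ be open.

\noindent a)~~$C_c^\infty(\Omega)$ is a core for $H$, and $A\le H^2$. In fact
$\dom(H)\subseteq H^2_0(\Omega)$, and for $u\in\dom(H)$,
\begin{equation}\label{eq1.4}
\|Hu\|^2=\|\Delta u\|^2+2\int_\Omega v|\nabla u|^2\,dx.
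\end{equation}
b)~~We have $\dom(A^{1/4})=H^1_0(\Omega)\cap L^2(v\,dx)$. There is an absolute
constant $c>0$ such that, as quadratic forms,
\[
c\,H\le A^{1/2}\le H.
\]
c)~~For every $k\ge1$,
\[
\frac{\mu_k}{169}\le\sqrt{\Gamma_k}\le\mu_k.
\]
\end{thm}

The constants do not depend on $\Omega$, $k$ or the dimension. For the
membrane, the lowest eigenvalue is the exponential rate of Brownian survival,
and it is comparable to the reciprocal of the largest expected exit time
(Ba\~nuelos and Carroll (1994), van den Berg and Carroll (2009)). Both facts now
have counterparts for the plate. Below, $c_n$ and $C_n$ denote positive numbers
that depend only on $n$ and may change from line to line.

\begin{cor}\label{cor1.2}
a)~~We have
\[
\sqrt{\Gamma_1}\le-\lim_{t\to\infty}\frac2t\ln\,\sup_{x\in\Omega}Q_x^t(T>S)
\le169\sqrt{\Gamma_1}.
\]
b)~~$\Gamma_1>0$ if and only if $\sup_xE_x(T)<\infty$, and then
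\[
\frac4{169^2}\le\Gamma_1\,\sup_{x\in\Omega}E_x(T)\le C_n.
\]
\end{cor}

\begin{rks}
(1) The classical bound $\sqrt{\Gamma_k}\ge\lambda_k$, where $\lambda_k$ is the
Dirichlet eigenvalue of $-\Delta$, has no converse. For
$\R^2\setminus\mathbb Z^2$ we have $\lambda_1=0<\Gamma_1$. The potential $v$
supplies what is missing.

(2) The upper constant $1$ in Theorem \ref{thm1.1} is optimal, since
$\sqrt{\Gamma_k}$ and $\mu_k$ obey the same Weyl law in a bounded domain. The
remark after Lemma \ref{lem2.1} shows that $A\le H^2$ also fails if $v$ is
replaced by a smaller positive multiple of $v$.

(3) The square root in part b) is needed. In $\R^2\setminus\{0\}$ we have
$v=4/|x|^2$. A function $u\in C_c^\infty(\R^2)$ equal to $x_1$ near the origin
lies in $H^2_0(\Omega)$, but $vu\notin L^2$. Thus $H^2\le CA$ fails for every $C$.
\end{rks}

The lower bounds in Theorem \ref{thm1.1} rest on an inequality of Hardy--Rellich
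type that needs no assumption on the boundary.

\begin{thm}\label{thm1.3}
For every open set $\Omega\subseteq\R^n$ and every $u\in H_0^2(\Omega)$,
\[
\int_\Omega vu^2\,dx\le168\,\|u\|\,\|\Delta u\|.
\]
\end{thm}

The identity \eqref{eq1.4} gives more than estimates. It yields an exact
solution of the clamped problem.

\begin{thm}\label{thm1.4}
Suppose $\Gamma_1>0$, as is the case when $\Omega$ is bounded. Then $R=H^{-1}$
and $K=vR$ are bounded on $L^2(\Omega)$. For $f\in L^2(\Omega)$, the solution
$u\in H_0^2(\Omega)$ of $\Delta^2u=f$ is
\begin{equation}\label{eq1.5}
u=\sum_{j=0}^\infty R\,(K+K^*-K^*K)^j\,Rf,
\end{equation}
with convergence in $H^2_0(\Omega)$. The convergence is geometric if the Rellich
inequality $\|\varphi/\delta^2\|\le M\|\Delta\varphi\|$ holds on
$C_c^\infty(\Omega)$, where $\delta$ is the distance to $\partial\Omega$.
\end{thm}

By \eqref{eq1.3}, each of $R$, $K=vR$ and $K^*=Rv$ is an expected occupation
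integral of $Z$ before it exits $\Omega$, with explicit weights. So each term of
\eqref{eq1.5} is a finite signed sum of iterated expectations under genuine
probability measures. Signs cannot be avoided, because the clamped Green
function need not be positive. The Rellich inequality holds, for instance, in
bounded Lipschitz domains and in convex domains (Owen (1999)).

Theorem \ref{thm1.1} also allows methods that depend on positivity to be used on
the plate. Here are three examples.

\begin{cor}\label{cor1.5}
a)~~For every $\Lambda>0$,
\[
c_n\Lambda^{n/2}\,\big|\{v\le c_n\Lambda\}\big|\le\#\{k\colon\Gamma_k\le\Lambda^2\}
\le C_n\Lambda^{n/2}\,\big|\{v\le C_n\Lambda\}\big|.
\]
b)~~Suppose $Au=\Gamma u$, $u\ne0$ and $\Lambda\ge2000\sqrt\Gamma$. If $d(x)$ is
the distance from $x$ to $\{v\le\Lambda\}$, then
\[
\int_\Omega e^{c_n\sqrt\Lambda\,d(x)}u^2\,dx\le3\int_\Omega u^2\,dx.
\]
c)~~If $\Omega$ is bounded and $\Omega^*$ is obtained from it by any finite
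number of Steiner symmetrizations, then
$\Gamma_1(\Omega^*)\le169^2\,\Gamma_1(\Omega)$.
\end{cor}

Earlier probabilistic treatments of $\Delta^2$ go in other directions. Helms
(1967) prescribes $u$ and $\Delta u$ on the boundary, so that the problem splits
into two of second order. Hochberg (1978) and Nishioka (1997) use signed
measures on paths, Funaki (1979) uses a complex valued process, and Vanderbei
(1984) treats the Dirichlet problem on a lattice. DeBlassie (2004) found that
the exit time of IBM does not solve the expected fourth order problem.

The closest results come from capacity theory. Maz'ya (2011) estimates
$\Gamma_1$ in terms of the $H^2$ capacity, and Rozenblum (1972) counts
eigenvalues by means of it. For recent geometric lower bounds on $\Gamma_1$, see
Frank, Laptev and Suragan (2025) and Bianchi, Bozzola and Brasco (2026). The same
capacity governs \eqref{eq1.1} and the hitting probabilities of the snake (Baras
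and Pierre (1984), Dynkin (1991), Dhersin and Le Gall (1997), Labutin (2003)).
Comparing these two theories cube by cube suggests estimates like Corollary
\ref{cor1.5} a), with constants that depend on $n$. As far as we know, the
comparison of the operators themselves, the absolute constants and formula
\eqref{eq1.5} are new.

Part b) of Theorem \ref{thm1.1} identifies the interpolation space
$[L^2(\Omega),H^2_0(\Omega)]_{1/2}=\dom(A^{1/4})$ for every open set.
Interpolation theorems for Sobolev spaces with boundary conditions normally
require some regularity; see Chandler-Wilde, Hewett and Moiola (2015) and Bechtel
and Egert (2019). Parts a) and b) of Corollary \ref{cor1.5} say that $v$ is an
effective potential for the plate. For second order operators that role is played
by the reciprocal of the landscape function (Filoche and Mayboroda (2012), Arnold
et al.\ (2019), David, Filoche and Mayboroda (2021)). We have not optimized the
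number $169$, and we do not know the best constant.

In section 2 we study $v$ and prove Theorem \ref{thm1.1} a) and Theorem
\ref{thm1.4}. Section 3 completes the proof of Theorem \ref{thm1.1}, assuming
Theorem \ref{thm1.3}. The snake enters in section 4, where the two corollaries
are proved. Section 5 contains the proof of Theorem \ref{thm1.3}, which uses
nothing from sections 3 and 4.

\section{Auxiliary Results; Proof of Theorem \ref{thm1.4}}\label{sec2}

We use the following theorem of Keller (1957) and Osserman (1957).

\medskip
\noindent{\bf Keller--Osserman Theorem.} {\em In a bounded smooth open set, the
equation $\Delta w=w^2$ has a smooth nonnegative solution that tends to $\infty$
at the boundary. Every nonnegative solution in a ball of radius $r$ is at most
$C_nr^{-2}$ at the center.}
\medskip

Choose bounded smooth open sets $O_j$ with $\overline{O_j}\subset O_{j+1}$ and
$\bigcup O_j=\Omega$. Let $v_j$ be such a solution in $O_j$. If $w\ge0$ is a
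solution near $\overline{O_j}$, then $w-v_j$ has no positive maximum in $O_j$, so
$w\le v_j$. It follows that $v_j$ decreases to the largest nonnegative solution
$v$ in $\Omega$. By interior estimates, $v$ is smooth and the convergence is
locally uniform. Moreover,
\begin{equation}\label{eq2.1}
v\le v_j\ \text{ in }O_j,\qquad v\le C_n\delta^{-2}\ \text{ in }\Omega.
\end{equation}

The following identity is the reason that \eqref{eq1.1} is related to the
bilaplacian.

\begin{lem}\label{lem2.1}
If $\Delta w=w^2$ in an open set $O$ and $\varphi\in C_c^\infty(O)$, then
\[
\|(-\Delta+w)\varphi\|^2=\|\Delta\varphi\|^2+2\int w|\nabla\varphi|^2.
\]
\end{lem}

\begin{proof}
Testing the equation with $\varphi^2$ gives
\begin{equation}\label{eq2.2}
\int w^2\varphi^2=\int w\,\Delta(\varphi^2)
=2\int w\varphi\Delta\varphi+2\int w|\nabla\varphi|^2.
\end{equation}
Substitute this into
$\|(-\Delta+w)\varphi\|^2=\|\Delta\varphi\|^2-2\int w\varphi\Delta\varphi+\int w^2\varphi^2$.
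\end{proof}

\begin{rk}
For $0<\kappa<1$, \eqref{eq2.2} gives
\[
\|(-\Delta+\kappa v)\varphi\|^2-\|\Delta\varphi\|^2
=2\kappa\int v|\nabla\varphi|^2-\kappa(1-\kappa)\int v^2\varphi^2.
\]
Outside a ball in $\R^4$, the function $v$ is comparable to
$(|x|^2\ln|x|)^{-1}$ at infinity (Dawson, Iscoe and Perkins (1989)). Take
$\varphi(x)=\chi(L^{-1}\ln|x|)$ with $0\ne\chi\in C_c^\infty(1,2)$. The two
integrals are then of orders $L^{-2}$ and $L^{-1}$, so the right side is negative
for large $L$. Hence $A\le(-\Delta+\kappa v)^2$ is false for this domain.
\end{rk}

The next proof is the usual cutoff argument for confining potentials; compare
Nenciu and Nenciu (2009).

\begin{lem}\label{lem2.2}
For each $j$, the set $(-\Delta+v_j+1)C_c^\infty(O_j)$ is dense in $L^2(O_j)$.
\end{lem}

\begin{proof}
In this proof $\delta$ is the distance to $\partial O_j$. Choose $\eta>0$ so
small that $\delta$ is smooth on $\{\delta\le\eta\}$, with
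$2\eta|\Delta\delta|\le\frac32$ there. For $0<\vp<\eta$, put
$w=3(\delta+\vp)^{-2}-3\eta^{-2}$. In $\{0<\delta<\eta\}$,
\[
\Delta w=18(\delta+\vp)^{-4}-6(\delta+\vp)^{-3}\Delta\delta\ge9(\delta+\vp)^{-4}.
\]
Thus $\Delta w\ge w^2$ wherever $w>0$. Also $w<v_j$ on $\{\delta=\eta\}$ and near
$\partial O_j$. The maximum principle gives $w\le v_j$. Letting $\vp\to0$ and
writing $\rho=\eta/2$, we get
\begin{equation}\label{eq2.3}
v_j\delta^2\ge1\quad\text{on }\{\delta\le\rho\}.
\end{equation}

Suppose $g\in L^2(O_j)$ is orthogonal to the set in question. Then $g$ is a
smooth solution of $(-\Delta+v_j+1)g=0$. Let
$\chi_\vp=\min\{(\delta-\vp)^+,\rho\}$ and test with $\chi_\vp^2g$:
\[
\int|\nabla(\chi_\vp g)|^2+\int(v_j+1)\chi_\vp^2g^2
=\int|\nabla\chi_\vp|^2g^2\le\int_{\{\delta\le\rho+\vp\}}g^2.
\]
Let $\vp\to0$ and use \eqref{eq2.3} to obtain
\[
\int(v_j+1)\chi_0^2g^2\le\int_{\{\delta\le\rho\}}g^2\le\int v_j\chi_0^2g^2.
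\]
The first inequality shows that all three integrals are finite. Hence
$\int\chi_0^2g^2=0$, and so $g=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1} a)]
Let $f\in L^2(\Omega)$. By Lemma \ref{lem2.2}, there are
$\varphi_j\in C_c^\infty(O_j)$ such that
\[
f_j:=(-\Delta+v_j+1)\varphi_j\to f\quad\text{in }L^2(\Omega).
\]
Since $-\Delta+v_j\ge0$, both $\|\varphi_j\|$ and $\|(-\Delta+v_j)\varphi_j\|$ are
at most $\|f_j\|$. Apply Lemma \ref{lem2.1} to $v$ and to $v_j$. By
\eqref{eq2.1},
\[
\|(-\Delta+v)\varphi_j\|\le\|(-\Delta+v_j)\varphi_j\|\le\|f_j\|.
\]
So $(H+1)\varphi_j$ is bounded in $L^2(\Omega)$. It differs from $f_j$ by
$(v-v_j)\varphi_j$, which tends to $0$ in $L^2_{\rm loc}(\Omega)$. Therefore
$(H+1)\varphi_j\to f$ weakly.

A weakly dense subspace is dense, so $(H+1)C_c^\infty(\Omega)$ is dense in
$L^2(\Omega)$. This says that $C_c^\infty(\Omega)$ is a core for $H$. By Lemma
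\ref{lem2.1}, a sequence in $C_c^\infty(\Omega)$ that converges in the graph norm
of $H$ also converges in $H^2_0(\Omega)$, and its gradients converge in
$L^2(v\,dx)$. Hence $\dom(H)\subseteq H^2_0(\Omega)$, and \eqref{eq1.4} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
By \eqref{eq1.4}, $\|Hg\|\ge\|\Delta g\|\ge\sqrt{\Gamma_1}\|g\|$ on $\dom(H)$.
Thus $R$ is bounded, and $J=-\Delta R$ is a contraction of $L^2(\Omega)$. Since
$(-\Delta+v)R=I$, we have $K=I-J$, and so
\[
K+K^*-K^*K=I-J^*J.
\]
This turns \eqref{eq1.5} into the iteration of Landweber (1951), as follows.

Let $y=-\Delta u$. For $g\in L^2(\Omega)$, the function $Rg$ lies in
$H^2_0(\Omega)$ and is an admissible test function. Hence
\[
\langle y,Jg\rangle=\langle\Delta u,\Delta Rg\rangle=\langle f,Rg\rangle,
\]
that is, $J^*y=Rf$. If $u_N$ is the sum of the first $N$ terms of \eqref{eq1.5},
then
\[
-\Delta u_N=\sum_{j<N}J(I-J^*J)^jJ^*y=y-(I-JJ^*)^Ny.
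\]
The range of $J$ contains $\Delta C_c^\infty(\Omega)$. Its closure is
$(\ker JJ^*)^\perp$, which therefore contains $y$. Since $0\le JJ^*\le I$, the
spectral theorem gives
\[
\|\Delta(u-u_N)\|=\|(I-JJ^*)^Ny\|\to0.
\]
Because $\Gamma_1>0$, this is convergence in $H^2_0(\Omega)$.

If the Rellich inequality holds, then \eqref{eq2.1} gives
$\|H\varphi\|\le(1+C_nM)\|\Delta\varphi\|$ on the core $C_c^\infty(\Omega)$. So
$\|Jg\|\ge\kappa\|g\|$ for all $g$, where $\kappa=(1+C_nM)^{-1}$. Then
$JJ^*\ge\kappa^2$ on the range of $J$, and
$\|\Delta(u-u_N)\|\le(1-\kappa^2)^N\|\Delta u\|$.
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec3}

Part a) was proved in section 2. It gives $\dom(H)\subseteq\dom(A^{1/2})$ and
$\|A^{1/2}u\|\le\|Hu\|$. The square root is operator monotone (Heinz (1951)), so
\begin{equation}\label{eq3.1}
\dom(H^{1/2})\subseteq\dom(A^{1/4}),\qquad\|A^{1/4}u\|^2\le q(u).
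\end{equation}
In the other direction, combine Theorem \ref{thm1.3} with
$\|\nabla u\|^2\le\|u\|\|\Delta u\|$. With $C_0=169$, we get
$H^2_0(\Omega)\subseteq\dom(H^{1/2})$ and
\begin{equation}\label{eq3.2}
q(u)\le C_0\|u\|\,\|\Delta u\|,\qquad u\in H^2_0(\Omega).
\end{equation}
By the min-max principle, \eqref{eq3.1} gives $\sqrt{\Gamma_k}\le\mu_k$ and
\eqref{eq3.2} gives $\mu_k\le C_0\sqrt{\Gamma_k}$. This proves part c).

Inequality \eqref{eq3.2} is weaker than the lower bound in part b). The next
lemma closes the gap. In the manner of Gehring's lemma, it shows that
\eqref{eq3.2} improves itself.

\begin{lem}\label{lem3.1}
Let $\vp=(4C_0^2+1)^{-1}$. Then $H^2_0(\Omega)\subseteq\dom(H^{(1+\vp)/2})$, and
for either choice of sign,
\[
\|H^{(1\pm\vp)/2}u\|^2\le(2C_0+1)\,\|u\|^{1\mp\vp}\,\|\Delta u\|^{1\pm\vp},
\qquad u\in H^2_0(\Omega).
\]
\end{lem}

\begin{proof}
By density it suffices to consider $0\ne u\in C_c^\infty(\Omega)$. Let $\nu$ be
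the spectral measure of $H$ associated with $u$, and put $D=\|\Delta u\|$. Note
that $\int t^2\,d\nu<\infty$. By H\"older's inequality,
$\int t^{1-\vp}d\nu\le\|u\|^{2\vp}q(u)^{1-\vp}$. Together with \eqref{eq3.2},
this settles the lower choice of sign.

For $\Lambda>0$, write $u=g+h$ with $g=1_{[0,\Lambda]}(H)u$. By part a), $g$ and
$h$ lie in $H^2_0(\Omega)$ and $\|\Delta h\|\le D+\|Hg\|$. Since
$\|h\|^2\le q(h)/\Lambda$, inequality \eqref{eq3.2} applied to $h$ gives
$q(h)\le C_0^2\|\Delta h\|^2/\Lambda$. Therefore
\[
\int_{(\Lambda,\infty)}t\,d\nu\le\frac{2C_0^2}{\Lambda}
\Big(D^2+\int_{[0,\Lambda]}t^2\,d\nu\Big).
\]
Multiply by $\vp\Lambda^{\vp-1}$ and integrate over $\Lambda>\Lambda_0$. Write
$\mathcal I=\int t^{1+\vp}d\nu$, which is finite. Since
$2C_0^2\vp/(1-\vp)=\frac12$, Fubini's theorem gives
\begin{align*}
\int_{(\Lambda_0,\infty)}t\,(t^\vp-\Lambda_0^\vp)\,d\nu
&\le\frac12\Big(\Lambda_0^{\vp-1}D^2+\int t^2\max\{t,\Lambda_0\}^{\vp-1}d\nu\Big)\\
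&\le\frac12\big(\Lambda_0^{\vp-1}D^2+\mathcal I\big).
\end{align*}
The left side is at least $\mathcal I-\Lambda_0^\vp q(u)$. Hence
\[
\mathcal I\le2\Lambda_0^\vp\,q(u)+\Lambda_0^{\vp-1}D^2.
\]
Now take $\Lambda_0=D/\|u\|$ and use \eqref{eq3.2} once more.
\end{proof}

We can now finish part b). Let $u\in\dom(A^{1/4})$, and for $j\in\mathbb Z$ set
\[
u_j=1_{[2^j,2^{j+1})}(A^{1/2})\,u,\qquad\beta_j=2^{j/2}\|u_j\|.
\]
The kernel of $A$ is trivial, since a harmonic function in $L^2(\R^n)$ vanishes.
So $u=\sum u_j$ in $L^2$, and $\sum\beta_j^2\le\|A^{1/4}u\|^2$. Each $u_j$ lies in
$H^2_0(\Omega)$, with $\|\Delta u_j\|\le2^{j+1}\|u_j\|$. For $j\le k$, Lemma
\ref{lem3.1} gives
\[
|\langle H^{1/2}u_j,H^{1/2}u_k\rangle|
\le\|H^{(1+\vp)/2}u_j\|\,\|H^{(1-\vp)/2}u_k\|
\le C\,2^{-\vp(k-j)/2}\beta_j\beta_k,
\]
where $C$ is absolute. Summing over any finite set $F\subset\mathbb Z$, we get
\[
q\Big(\sum_{j\in F}u_j\Big)\le C'\sum_{j\in F}\beta_j^2,
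\]
with $C'$ absolute. The form $q$ is closed, so $u\in\dom(H^{1/2})$ and
$q(u)\le C'\|A^{1/4}u\|^2$. Together with \eqref{eq3.1}, this proves part b).
\hfill$\square$

\section{Proof of Corollaries \ref{cor1.2} and \ref{cor1.5}}\label{sec4}

Let $\N_x$ be the excursion measure of the snake away from the trivial path at
$x$, normalized by $\N_x(\sup\zeta\ge t)=1/(2t)$. Let $\sigma$ be the duration of
an excursion. Let $P_w^*$ be the law of the snake started from the path $w$ and
stopped at time $S$. We write $B$ for standard Brownian motion, with expectation
$\mathbf E_x$ and exit time $\tau$ from $\Omega$. We need three facts from
Chapters IV and V of Le Gall (1999).

\begin{enumerate}
\item[(1)] The function $x\mapsto\N_x(T<\infty)$ is the largest nonnegative
solution of $\Delta h=4h^2$ in $\Omega$. Thus it equals $v/4$.
\item[(2)] Suppose $w$ has duration $t$. Under $P^*_w$, the excursions of the
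snake above the running minimum of $\zeta$ form a Poisson measure with intensity
$2\,dr\,\N_{w(r)}$, $0\le r\le t$.
\item[(3)] $\N_x$ is invariant under the time reversal $s\mapsto\sigma-s$. It has
the strong Markov property, with transition laws $P^*_w$. For $F\ge0$,
\[
\N_x\int_0^\sigma F(W_s)\,ds=\int_0^\infty\mathbf E_x\big[F(B|_{[0,t]})\big]\,dt.
\]
\end{enumerate}

Let $p_t(x,y)$ be the symmetric Feynman--Kac kernel of $e^{-tH/2}$. It is bounded
by the Gaussian kernel, so
\begin{equation}\label{eq4.1}
\|p_t(x,\cdot)\|^2\le(4\pi t)^{-n/2}.
\end{equation}
For $f\ge0$ we interpret $H^{-1}f$ as $\frac12\int_0^\infty e^{-tH/2}f\,dt$. Write
\[
\psi(t,x)=Q^t_x(T>S).
\]

\begin{lem}\label{lem4.1}
Formulas \eqref{eq1.2} and \eqref{eq1.3} hold. Moreover,
\begin{equation}\label{eq4.2}
\psi(t,x)\ge1-\tfrac12\,t\,v(x).
\end{equation}
\end{lem}

\begin{proof}
Under $P^*_w$, the range of $Z$ is the union of the range of $w$ and the ranges of
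the excursions in (2). By (1) and (2),
\[
Q^t_x[f(Z_0);T>S]
=\mathbf E_x\Big[f(B_t)\exp\Big(-\frac12\int_0^tv(B_r)\,dr\Big);\,\tau>t\Big].
\]
The Feynman--Kac formula gives \eqref{eq1.2}.

Under $P_x$, the excursions of the snake form a Poisson process with
characteristic measure $\N_x$. The local time at which an excursion first leaves
$\Omega$ is exponential with parameter $v(x)/4$. By the compensation formula,
\[
E_x\int_0^Tf(Z_s)\,ds
=\frac4{v(x)}\,\N_x\int_0^\sigma f(Z_s)\,1_{\{Z[0,s]\subset\Omega\}}\,ds.
\]
Time reversal allows us to replace $Z[0,s]$ by $Z[s,\sigma]$. By the rest of (3),
the integral under $\N_x$ then equals $\int_0^\infty Q^t_x[f(Z_0);T>S]\,dt$. This
is $2H^{-1}f(x)$, which proves \eqref{eq1.3}.

Finally, under $\N_x$ the clock reaches $t$ with mass $1/(2t)$. At the first
such time, the snake is a Brownian path of duration $t$. The strong Markov
property gives
\[
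\frac{v(x)}4\ge\frac1{2t}\,\big(1-\psi(t,x)\big),
\]
which is \eqref{eq4.2}.
\end{proof}

\begin{lem}\label{lem4.2}
For all $t>0$,
\[
e^{-\mu_1t/2}\le\sup_x\psi(t,x)\le C_n(1+\mu_1t)^{n/2}e^{-\mu_1t/2}.
\]
\end{lem}

\begin{proof}
By Schur's test, the $L^2$ norm of $e^{-tH/2}$ is at most
$\sup_x\int p_t(x,y)\,dy$. This is the lower bound.

For the upper bound, let $\mathcal B$ be the ball with center $x$ and radius $r$,
and let $0<s\le t$. By the Gaussian tail bound and \eqref{eq4.1},
\begin{align*}
\psi(t,x)&\le2n\,e^{-r^2/(2nt)}
+\langle p_s(x,\cdot),e^{-(t-s)H/2}1_{\mathcal B}\rangle\\
&\le2n\,e^{-r^2/(2nt)}+C_n(r^2/s)^{n/4}e^{-\mu_1(t-s)/2}.
\end{align*}
Take $r^2=nt(1+\mu_1t)$ and $s=t/(1+\mu_1t)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
By Lemma \ref{lem4.2}, the middle quantity in part a) is $\mu_1$. So part a)
follows from Theorem \ref{thm1.1} c).

If $v(x)=0$, then $T=\infty$ almost surely under $P_x$. Otherwise, by
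\eqref{eq1.3} and \eqref{eq4.2},
\begin{equation}\label{eq4.3}
E_x(T)=\frac4{v(x)}\int_0^\infty\psi(t,x)\,dt\ge\frac4{v(x)^2}.
\end{equation}
Since $\inf v\le\mu_1\le169\sqrt{\Gamma_1}$, we get the lower bound in part b).
We also get $\sup_xE_x(T)=\infty$ when $\Gamma_1=0$.

Now let $\Gamma_1>0$, so that $\mu_1>0$. By Lemma \ref{lem4.2},
$\psi(t,x)\le\frac12$ for $t=C_n/\mu_1$. Then \eqref{eq4.2} gives
$v(x)\ge\mu_1/C_n$. The same lemma gives
$\int_0^\infty\psi(t,x)\,dt\le C_n/\mu_1$. Hence by \eqref{eq4.3},
$E_x(T)\le C_n/\mu_1^2\le C_n/\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5} a)]
Let $\Pi=1_{[0,\Lambda]}(H)$ and suppose $v(x)\le1/t$. By \eqref{eq4.2},
$p_t(x,\cdot)$ has mass at least $\frac12$. By Chebyshev's inequality, at most
$\frac14$ of this mass lies outside the ball of radius $2\sqrt{nt}$ about $x$. So
$\|p_t(x,\cdot)\|^2\ge c_nt^{-n/2}$. On the other hand,
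$p_t(x,\cdot)=e^{-tH/4}p_{t/2}(x,\cdot)$, and \eqref{eq4.1} gives
\[
\|(I-\Pi)p_t(x,\cdot)\|^2\le e^{-t\Lambda/2}(2\pi t)^{-n/2}.
\]
Take $t=C_n/\Lambda$ with $C_n$ large. Then
$\|\Pi p_t(x,\cdot)\|^2\ge c_n\Lambda^{n/2}$ for all such $x$. In terms of the
Hilbert--Schmidt norm,
\[
\operatorname{rank}\Pi\ge\|\Pi e^{-tH/2}\|^2_{HS}
=\int\|\Pi p_t(x,\cdot)\|^2dx\ge c_n\Lambda^{n/2}\,|\{v\le1/t\}|.
\]
If $\operatorname{rank}\Pi\ge k$, then $\Gamma_k\le\mu_k^2\le\Lambda^2$. This gives
the lower bound.

Conversely, suppose $\Gamma_k\le\Lambda^2$. By \eqref{eq3.2}, there is a
$k$-dimensional subspace of $C_c^\infty(\Omega)$ on which
$q(u)\le\Lambda'\|u\|^2$, where $\Lambda'=2C_0\Lambda$. Let
$E=\{v\le16\Lambda'\}$, and let $\Pi'$ be the Fourier projection onto
$|\xi|^2\le16\Lambda'$. On this subspace, both $\|1_{\Omega\setminus E}u\|$ and
$\|(I-\Pi')u\|$ are at most $\|u\|/4$. Hence $\|1_E\Pi'u\|\ge\|u\|/2$ there, and
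\[
k\le4\|1_E\Pi'\|_{HS}^2=C_n\Lambda^{n/2}|E|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5} b)]
We use exponential weights as in Davies (1995). The set $E=\{v\le\Lambda\}$ is
nonempty, by Theorem \ref{thm1.3} applied to $u$. Put $\beta=10^{-4}$. For $L>0$,
let $\varphi$ be the mollification of $\alpha\sqrt\Lambda\min\{d,L\}$ at scale
$\Lambda^{-1/2}$. If $\alpha=\alpha(n)\le10^{-2}$ is small enough, then
\[
\big|\varphi-\alpha\sqrt\Lambda\min\{d,L\}\big|\le\alpha,\qquad
|\nabla\varphi|^2\le\beta\Lambda,\qquad|\Delta\varphi|\le\beta\Lambda.
\]
Let $g=e^\varphi u\in H^2_0(\Omega)$. Test the equation $Au=\Gamma u$ with
$e^\varphi g$. Since
\[
e^{\mp\varphi}\Delta(e^{\pm\varphi}g)
=\Delta g+|\nabla\varphi|^2g\pm(2\nabla\varphi\cdot\nabla g+g\Delta\varphi),
\]
the result is
\[
\big\|\Delta g+|\nabla\varphi|^2g\big\|^2
=\Gamma\|g\|^2+\|2\nabla\varphi\cdot\nabla g+g\Delta\varphi\|^2.
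\]
Consequently
\[
\|\Delta g\|\le(\sqrt\Gamma+2\beta\Lambda)\|g\|+2\sqrt{\beta\Lambda}\,\|\nabla g\|.
\]
The last term is at most $2\beta\Lambda\|g\|+\frac12\|\Delta g\|$. So
$\|\Delta g\|\le(2\sqrt\Gamma+8\beta\Lambda)\|g\|\le0.0018\,\Lambda\|g\|$. By
Theorem \ref{thm1.3},
\[
\Lambda\int_{\Omega\setminus E}g^2\le\int vg^2\le\tfrac12\Lambda\|g\|^2.
\]
Thus $\|g\|^2\le2\int_Eg^2\le2e^{2\alpha}\|u\|^2$, and therefore
\[
\int e^{2\alpha\sqrt\Lambda\min\{d,L\}}u^2\le2e^{4\alpha}\|u\|^2\le3\|u\|^2.
\]
Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.5} c)]
By Theorem \ref{thm1.1} c), it suffices to show that one Steiner symmetrization
does not increase $\mu_1$. We adapt the argument used for exit times by
Ba\~nuelos, Lata{\l}a and M\'endez-Hern\'andez (2001).

Let $F\subset\Omega$ be compact. Its symmetral $F^*$ is a compact subset of
$\Omega^*$. Condition on $\zeta$ and fix times $s_1,\dots,s_m\in[0,S]$, one of
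which is $S$. The points $Z_{s_i}$ are vertices of a finite tree rooted at
$Z_S=x$, with independent centered isotropic Gaussian increments along the edges.
So
\[
\int Q^t_x(Z_{s_1},\dots,Z_{s_m}\in F\mid\zeta)\,dx
\]
is the integral of a product of indicators of $F$ and Gaussian kernels of
differences of the variables. By the inequality of Brascamp, Lieb and Luttinger
(1974), such an integral does not decrease when every factor is Steiner
symmetrized. This replaces $F$ by $F^*$ and leaves the kernels unchanged.

Let the times become dense in $[0,S]$, average over $\zeta$, and let $F$ increase
to $\Omega$. We obtain
\[
\int_\Omega\psi_\Omega(t,x)\,dx\le\int_{\Omega^*}\psi_{\Omega^*}(t,x)\,dx.
\]
In a bounded set, $H$ has a nonnegative ground state. Hence the integral
$\int\psi\,dx=\langle e^{-tH/2}1,1\rangle$ lies between two positive multiples of
$e^{-\mu_1t/2}$. Letting $t\to\infty$ gives $\mu_1(\Omega^*)\le\mu_1(\Omega)$.
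\end{proof}

\section{Proof of Theorem \ref{thm1.3}}\label{sec5}

Baras and Pierre (1984) bound solutions of \eqref{eq1.1} by testing the equation
with a power of a bounded cutoff function. That does not apply directly here,
since we have no control on $\sup|u|$ and $u$ changes sign. We will divide $u$ by
a positive majorant $U$ whose Laplacian is under control, and use $u^4/U^2$ as
the test function.

We start with a known inequality for positive functions (Maz'ya (2011), Lions and
Villani (1995)). We include the proof because the constant matters.

\begin{lem}\label{lem5.1}
Suppose $a\in C^2(\R^n)$ is positive, and $a$ and its derivatives up to order two
decay exponentially at infinity. Then
\[
\big\||\nabla a|^2/a\big\|\le3\|\Delta a\|.
\]
\end{lem}

\begin{proof}
For $\eta>0$, let $X=\||\nabla a|^2/(a+\eta)\|$, which is finite. The divergence
of $|\nabla a|^2\nabla a/(a+\eta)$ has integral zero, so
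\[
X^2=\int\frac{|\nabla a|^2\Delta a+2\nabla^2a(\nabla a,\nabla a)}{a+\eta}
\le\big(\|\Delta a\|+2\|\nabla^2a\|\big)X.
\]
Here the Hessian carries the Hilbert--Schmidt norm, so
$\|\nabla^2a\|=\|\Delta a\|$ by Plancherel's theorem. Let $\eta\to0$.
\end{proof}

The next lemma is the pointwise estimate that makes the test function work.

\begin{lem}\label{lem5.2}
Let $a$ and $b$ be positive $C^2$ functions, and put $u=a-b$ and $U=a+b$. Then
\[
\Delta\Big(\frac{u^4}{U^2}\Big)\le\frac{u^2}{U}\,G,\qquad\text{where}\quad
G=6|\Delta a|+6|\Delta b|+12\frac{|\nabla a|^2}a+12\frac{|\nabla b|^2}b.
\]
\end{lem}

\begin{proof}
Let $m=u/U$, so that $|m|<1$. Differentiation gives
$\Delta(u^4/U^2)=(u^2/U)(G_1+G_2)$, where
\begin{align*}
G_1&=4m\Delta u-2m^2\Delta U,\\
G_2&=U^{-1}\big(12|\nabla u|^2-16m\nabla u\cdot\nabla U+6m^2|\nabla U|^2\big).
\end{align*}
First,
\[
G_1=(4m-2m^2)\Delta a-(4m+2m^2)\Delta b\le6|\Delta a|+6|\Delta b|.
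\]
Next, put $p=\nabla U$ and $\xi=\nabla u-mp$. Then
\[
UG_2=12|\xi|^2+8m\,\xi\cdot p+2m^2|p|^2\le(12+4m^2)|\xi|^2+6|p|^2.
\]
We have $2a=(1+m)U$ and $2\nabla a=(1+m)p+\xi$. Likewise $2b=(1-m)U$ and
$2\nabla b=(1-m)p-\xi$. Therefore
\[
U\Big(\frac{|\nabla a|^2}a+\frac{|\nabla b|^2}b\Big)
=|p|^2+\frac{|\xi|^2}{1-m^2}\ge|p|^2+(1+m^2)|\xi|^2.
\]
Comparing the last two displays, we get
$G_2\le12(|\nabla a|^2/a+|\nabla b|^2/b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
By density and Fatou's lemma, we may assume $0\ne u\in C_c^\infty(\Omega)$. Let
$\lambda>0$ and $f=(\lambda-\Delta)u$. On all of $\R^n$, define
\[
a=(\lambda-\Delta)^{-1}f^+,\qquad b=(\lambda-\Delta)^{-1}f^-.
\]
Then $u=a-b$. The kernel of $(\lambda-\Delta)^{-1}$ is strictly positive and $u$
has compact support, so neither $f^+$ nor $f^-$ vanishes identically. Thus $a$
and $b$ are strictly positive. Since $f^\pm$ are Lipschitz with compact support,
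$a$ and $b$ satisfy the hypotheses of Lemma \ref{lem5.1}.

With $U=a+b$, the function $u^4/U^2$ lies in $C^2_c(\Omega)$. By \eqref{eq1.1},
Lemma \ref{lem5.2} and the fact that $v\ge0$,
\[
\Big\|\frac{vu^2}U\Big\|^2=\int v^2\,\frac{u^4}{U^2}
=\int v\,\Delta\Big(\frac{u^4}{U^2}\Big)
\le\Big\|\frac{vu^2}U\Big\|\,\|G\|.
\]
By Lemma \ref{lem5.1}, $\|G\|\le42(\|\Delta a\|+\|\Delta b\|)$. Hence
\begin{equation}\label{eq5.1}
\int vu^2\le\Big\|\frac{vu^2}U\Big\|\,\|U\|
\le42\,\big(\|\Delta a\|+\|\Delta b\|\big)\big(\|a\|+\|b\|\big).
\end{equation}
Now
\[
\|f^+\|^2=\|\Delta a\|^2+2\lambda\|\nabla a\|^2+\lambda^2\|a\|^2,
\]
and similarly for $f^-$ and $b$. It follows that
\begin{align*}
\lambda\big(\|\Delta a\|+\|\Delta b\|\big)\big(\|a\|+\|b\|\big)
&\le\|\Delta a\|^2+\|\Delta b\|^2+\lambda^2\|a\|^2+\lambda^2\|b\|^2\\
&\le\|f^+\|^2+\|f^-\|^2=\|f\|^2.
\end{align*}
Substituting into \eqref{eq5.1}, we obtain
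\[
\int vu^2\le\frac{42}\lambda\,\big(\lambda\|u\|+\|\Delta u\|\big)^2.
\]
The choice $\lambda=\|\Delta u\|/\|u\|$ gives the theorem.
\end{proof}

\end{document}
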